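# The decay rates of approximation numbers of composition operators on the Dirichlet space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Queffélec and Rodríguez-Piazza showed that the approximation numbers $a_n(C_\varphi)$ of a compact composition operator on the Dirichlet space can decay arbitrarily slowly. We determine all the possible subexponential rates. If $s_n$ decreases to $0$, but not exponentially fast, then there is a symbol with $a_n(C_\varphi)/s_n\to1$ if and only if $s_{n+1}/s_n\to1$. Necessity follows from a ratio limit theorem, which holds for every symbol and also on the Hardy and Bergman spaces.

## 1. Introduction

Let $dA$ be normalized area measure on the unit disk $\mathbb D$. Let $\omega$ be an integrable weight that is bounded below by a positive constant on each compact subset of $\mathbb D$. We write $A^2_\omega$ for the space of holomorphic functions in $L^2(\omega\,dA)$, and $H_\omega$ for the space of holomorphic functions with
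$$\|f\|^2=|f(0)|^2+\int_{\mathbb D}|f'|^2\omega\,dA<\infty .$$
When $\omega\,dA=dA_\alpha:=(1+\alpha)(1-|z|^2)^\alpha dA$, we write $A^2_\alpha$ and $\mathcal D_\alpha$. Thus $\mathcal D=\mathcal D_0$ is the Dirichlet space, while $\mathcal D_1$ and $\mathcal D_2$ are the Hardy and Bergman spaces with equivalent norms. The weight $\log(1/|z|^2)$ gives $H^2$ with its usual norm.

For a holomorphic $\varphi:\mathbb D\to\mathbb D$ let $C_\varphi f=f\circ\varphi$. The approximation numbers of an operator are $a_n(T)=\inf\{\|T-R\|:\operatorname{rank}R<n\}$. We write $x_n\sim y_n$ if $x_n/y_n\to1$, and $x_n\asymp y_n$ if the quotient stays between two positive constants. A *rate* is a non-increasing sequence of positive numbers tending to $0$.

### Previous results

- For every positive sequence $\varepsilon_n\to0$, Li, Queffélec and Rodríguez-Piazza [6] constructed a compact $C_\varphi$ on $\mathcal D$ with $\liminf a_n(C_\varphi)/\varepsilon_n>0$. They treated the Hardy and Bergman spaces in [5].
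- In the opposite direction, Lefèvre and the same authors [4] constructed symbols with $\|\varphi\|_\infty=1$ and $a_n(C_\varphi)=O(e^{-n\varepsilon_n})$ on $\mathcal D$.
- On $H^2$, Queffélec and Seip [10] obtained $a_n(C_\varphi)\asymp g(n)$ for every $g\downarrow0$ such that $g(x^2)/g(x)$ is bounded below. These rates are logarithmic or slower.
- El-Fallah and El Ibbaoui [2] gave criteria for $a_n(C_\varphi)\asymp1/\rho(n)$, with examples on $H^2$ and $\mathcal D$, when $\rho$ increases and $\rho(x)/x^p$ decreases for some $p$. These rates are polynomial or slower.
- For general symbols, $a_n(C_\varphi)^{1/n}$ tends to $1$ if $\|\varphi\|_\infty=1$, and to $e^{-1/\operatorname{Cap}\varphi(\mathbb D)}$ otherwise [4, 5, 7]. Here $\operatorname{Cap}$ is Green capacity, normalized by $\operatorname{Cap}(r\mathbb D)=1/\log(1/r)$. Finer asymptotics are known for related embedding and Toeplitz operators under regularity assumptions [8, 9].

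### New results

**Theorem A.** *Let $0\le\alpha<1$ and let $(s_n)$ be a rate with $s_{n+1}/s_n\to1$. Then there is a compact $C_\varphi$ on $\mathcal D_\alpha$ such that*
$$a_n(C_\varphi)\sim s_n .$$
*Given an open set $U$ with $[0,1)\subset U\subset\mathbb D$, one can take $\varphi$ continuous on $\overline{\mathbb D}$, with $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi(\overline{\mathbb D})\subset\overline U$. If $s_1=1$ and $\varepsilon>0$, one can also require $e^{-\varepsilon}\le a_n(C_\varphi)/s_n\le e^{\varepsilon}$ for every $n$.*

**Theorem B.** *If $\varphi$ is non-constant and $C_\varphi$ is bounded on $H_\omega$, then*
$$\lim_{n\to\infty}\frac{a_{n+1}(C_\varphi)}{a_n(C_\varphi)}=\begin{cases}1&\text{if }\|\varphi\|_\infty=1,\\ e^{-1/\operatorname{Cap}\varphi(\mathbb D)}&\text{if }\|\varphi\|_\infty<1.\end{cases}$$

Theorem B strengthens the root limit of [7] to a ratio limit, with no regularity assumption on $\varphi$. Together the two theorems give a classification.

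**Corollary.** *Let $0\le\alpha<1$, and let $(s_n)$ be a rate that is not $O(r^n)$ for any $r<1$. There is a composition operator on $\mathcal D_\alpha$ with $a_n(C_\varphi)\sim s_n$ if and only if $s_{n+1}/s_n\to1$.*

Indeed, if $a_n(C_\varphi)\sim s_n$, then $s_{n+1}/s_n$ converges by Theorem B, and a limit below $1$ would force exponential decay. The converse is Theorem A.

The symbols in [6] are univalent. We also improve the result of [6] within that class.

**Theorem C.** *Let $(s_n)$ be a rate such that $s_m/s_n\to1$ whenever $n\to\infty$ and $m/n\to1$. Then there is a univalent $\varphi$ with $a_n(C_\varphi)\sim s_n$ on $\mathcal D$.*

Each of Theorems A and C implies the slow-decay theorem of [6]. To see this, take for $(s_n)$ the Cesàro means of $\sup_{k\ge n}\varepsilon_k$. Then $s_n\ge\varepsilon_n$ and $ns_n$ increases, so both theorems apply.

Finally, Theorem A fails for $\alpha\ge1$, and it requires symbols of unbounded valence.

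**Theorem D.** *For each $\alpha\ge0$ there is a rate with $s_{n+1}/s_n\to1$ such that $a_n(C_\varphi)\asymp s_n$ on $\mathcal D_\alpha$ holds for no $\varphi$ of bounded valence and, if $\alpha\ge1$, for no $\varphi$ at all.*

We do not decide whether $\sim$ can be replaced by equality in Theorem A.

The reduction to Toeplitz operators used below is standard (see [11]). Placing almost orthogonal masses along a radius is the idea of [6]. The use of Blaschke factors to estimate widths goes back at least to [3].

Throughout, $\lambda_n(T)$ denotes the $n$-th largest eigenvalue of a compact positive operator $T$. We use the min-max principle and its consequences
$$|\lambda_n(S)-\lambda_n(T)|\le\|S-T\|,\qquad \lambda_{m+n-1}(S+T)\le\lambda_m(S)+\lambda_n(T).$$

## 2. Proof of Theorem B

The idea is to shift the index of the singular values by one, by multiplying by a conformal map onto an annulus. This map is not holomorphic in the whole disk, but the resulting error is negligible on singular vectors of high order.

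Put $\Omega=\varphi(\mathbb D)$, $b=\varphi(0)$ and $a_n=a_n(C_\varphi)$. Let $\mu$ be the image under $\varphi$ of the finite measure $|\varphi'|^2\omega\,dA$. It is carried by $\Omega$, and
$$\|C_\varphi f\|^2=|f(b)|^2+\int|f'|^2d\mu .\tag{1}$$
Weakly null sequences in $H_\omega$ tend to $0$ locally uniformly. So (1) shows that $C_\varphi$ is compact when $\|\varphi\|_\infty<1$. If $C_\varphi$ is not compact, then $\|\varphi\|_\infty=1$ and $a_n$ has a positive limit, so the theorem holds.

Assume now that $C_\varphi$ is compact. It is injective, so $C_\varphi f_k=a_kg_k$ with $a_k>0$, for an orthonormal basis $(f_k)$ and an orthonormal sequence $(g_k)$. Let $F_n$ be the closed span of $\{f_k:k\ge n\}$. It has codimension $n-1$, and $\|C_\varphi f\|\le a_n\|f\|$ on $F_n$.

**Step 1: the conformal map.** For $1/2\le\rho<1$, let $K_\rho$ be the union of $\varphi(\rho\overline{\mathbb D})$ and the bounded components of its complement. Since $\varphi$ is open, $K_\rho\subset\operatorname{int}K_{\rho'}$ for $\rho<\rho'$. Fix such $\rho,\rho'$ and write $K=K_\rho$. There is a conformal map
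$$u=u_\rho:\mathbb D\setminus K\to\{r_\rho<|z|<1\}$$
with $|u|\to1$ at $\partial\mathbb D$. It extends across $\partial\mathbb D$ by reflection.

Choose $s>r_\rho$ so close to $r_\rho$ that the closed Jordan domain $L=K\cup\{|u|\le s\}$ lies in $\operatorname{int}K_{\rho'}$. The maximum principle and Cauchy's estimate give
$$|f(b)|+\sup_L|f'|\le C\sup_{|z|\le\rho'}|f(\varphi(z))|.$$
Any sequence of unit vectors whose $n$-th term lies in $F_n$, or in $C_\varphi F_n$, is weakly null. Hence, uniformly for $f\in F_n$ as $n\to\infty$,
$$|f(b)|+\sup_L|f'|=o(\|C_\varphi f\|),\qquad \sup_E(|f|+|f'|)=o(\|f\|)\tag{2}$$
for every fixed compact set $E\subset\mathbb D$.

**Step 2: two Fredholm operators.** By Cauchy's formula, every $h$ holomorphic in $\mathbb D\setminus K$ splits uniquely as $h_++h_-$. Here $h_+$ is holomorphic in $\mathbb D$, and $h_-$ is holomorphic in $\widehat{\mathbb C}\setminus K$ with $h_-(\infty)=0$.

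Let $v$ be holomorphic in $\mathbb D\setminus K$ and bounded on $\mathbb D\setminus L$. For $h\in A^2_\omega$ put $W_vh=(vh)_+$. Writing $(vh)_-$ as a Cauchy integral over $\{|u|=s'\}$, with $r_\rho<s'<s$, we get $|(vh)_-|\le C\sup_L|h|$ on $\mathbb D\setminus\operatorname{int}L$. Together with the maximum principle for $W_vh$ on $L$, this gives
$$\big|W_vh-\mathbf 1_{\mathbb D\setminus L}\,vh\big|\le C_v\sup_L|h|\quad\text{on }\mathbb D.\tag{3}$$
In particular, $W_v$ is bounded on $A^2_\omega$.

The function $u/(z-b)$ has winding number zero along $\partial L$. It therefore equals $e^{\psi}$, with $\psi$ holomorphic in $\mathbb D\setminus K$ and $\psi_+$ bounded in $\mathbb D$. Uniqueness of the splitting gives $W_{v_1v_2}=W_{v_1}W_{v_2}$ whenever $v_1$ is holomorphic in $\widehat{\mathbb C}\setminus K$ or $v_2$ is holomorphic in $\mathbb D$. Hence
$$W_{u^{\pm1}}=W_{\exp(\pm\psi_-)}\,W_{(z-b)^{\pm1}}\,W_{\exp(\pm\psi_+)},$$
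and the two outer factors are invertible. The middle factor is $h\mapsto(z-b)h$ or $h\mapsto(h-h(b))/(z-b)$. So $W_{u^{\pm1}}$ is Fredholm of index $\mp1$.

For $v=u^{\pm1}$ define
$$S_vf(z)=f(b)+\int_b^z(W_vf')(\zeta)\,d\zeta .$$
The map $f\mapsto(f(b),f')$ is an isomorphism from $H_\omega$ onto $\mathbb C\oplus A^2_\omega$. Therefore $S_v$ is Fredholm on $H_\omega$, also of index $\mp1$.

**Step 3: shifting the index.** Let $M_v=\sup_{\Omega\setminus K}|v|$. By (1), (2) and (3), uniformly for $f\in F_n$,
$$\|C_\varphi S_vf\|\le(M_v+o(1))\|C_\varphi f\|\le(M_v+o(1))\,a_n\|f\|.$$
Given $\delta>0$, choose a compact $E\supset L$ in $\mathbb D$ such that $|v|\ge1-\delta$ off $E$. Then (2) and (3) give
$$\|S_vf\|\ge(1-\delta)\Big(\int_{\mathbb D\setminus E}|f'|^2\omega\,dA\Big)^{1/2}-o(\|f\|)=(1-\delta-o(1))\|f\|.$$
Thus $\|S_vf\|\ge(1-o(1))\|f\|$ on $F_n$.

For large $n$, the operator $S_v$ is therefore injective on $F_n$, and $S_vF_n$ is closed of codimension $n-1\pm1$. The min-max principle yields $a_{n\pm1}\le(M_v+o(1))a_n$. Since $M_{1/u}\le1/r_\rho$, we obtain
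$$r_\rho\le\liminf\frac{a_{n+1}}{a_n}\le\limsup\frac{a_{n+1}}{a_n}\le\sup_{\Omega\setminus K_\rho}|u_\rho| .\tag{4}$$

**Step 4: letting $\rho\to1$.** Suppose $\|\varphi\|_\infty=1$. The hyperbolic diameter of the continuum $K_\rho$ then tends to infinity. By Grötzsch's extremal theorem [1, Ch. 4], the modulus of $\mathbb D\setminus K_\rho$ tends to $0$, that is, $r_\rho\to1$. Since $a_{n+1}\le a_n$, the theorem follows from (4).

Suppose $\|\varphi\|_\infty<1$. Conformal invariance of condenser capacity gives $r_\rho=e^{-1/\operatorname{Cap}K_\rho}$. Moreover, $\operatorname{Cap}K_\rho=\operatorname{Cap}\varphi(\rho\overline{\mathbb D})$ increases to $\operatorname{Cap}\Omega$.

We use Beurling's estimate [1, Ch. 3] in the following form. Suppose a continuum $K$ joins $\zeta$ to $\partial D(\zeta,d)$, and $0\le h\le1$ is harmonic in $D(\zeta,d)\setminus K$ and tends to $0$ at $K$. Then $h(z)\le C(|z-\zeta|/d)^{1/2}$.

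Fix $0<d<\min(1-\|\varphi\|_\infty,\frac12\operatorname{diam}K_{1/2})$. The harmonic function $\log(|u_\rho|/r_\rho)$ lies between $0$ and $\log(1/r_{1/2})$ and tends to $0$ at $K_\rho$. So it is at most $C\operatorname{dist}(z,K_\rho)^{1/2}$, with $C$ independent of $\rho$. By Dini's theorem, $\operatorname{dist}(z,K_\rho)\to0$ uniformly on $\overline\Omega$. Both ends of (4) therefore tend to $e^{-1/\operatorname{Cap}\Omega}$. ∎

## 3. Three lemmas

For a positive measure $\mu$ on $\mathbb D$, define $T_\mu$ on $A^2_\alpha$ by $\langle T_\mu f,f\rangle=\int|f|^2d\mu$, whenever this form is bounded. If $\mu$ is finite and compactly supported, then $T_\mu$ is compact.

Let $\mu_\varphi$ be the image of $|\varphi'|^2dA_\alpha$ under $\varphi$. If $\varphi$ is non-constant, then $T_{\mu_\varphi}$ is injective. If $\varphi(0)=0$, then (1) shows that
$$C_\varphi^*C_\varphi\ \text{ on }\mathcal D_\alpha\ \text{ is unitarily equivalent to }\ 1\oplus T_{\mu_\varphi}\ \text{ on }\mathbb C\oplus A^2_\alpha.\tag{5}$$

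The normalized reproducing kernels
$$k_w(z)=\frac{(1-|w|^2)^{1+\alpha/2}}{(1-\bar wz)^{2+\alpha}}$$
tend to $0$ weakly as $|w|\to1$. We write $[f]$ for the orthogonal projection onto a unit vector $f$. Thus $[k_w]=(1-|w|^2)^{2+\alpha}T_{\delta_w}$, where $\delta_w$ is the Dirac mass at $w$.

The first lemma says that the eigenvalues of a compactly supported measure are sparse, uniformly in the measure.

**Lemma 1.** *For each $r<1$ there is an integer $m$ such that $\lambda_{n+m}(T_\mu)\le e^{-1}\lambda_n(T_\mu)$ for all $n$ and all finite $\mu$ supported in $r\overline{\mathbb D}$.*

*Proof.* In $A^2_\alpha$, Chebyshev's integral inequality gives $\|z^{m+k}\|\ge\|z^m\|\|z^k\|$. The monomials are orthogonal, so $\|z^mf\|\ge\|z^m\|\|f\|$. Also $\int|z^mf|^2d\mu\le r^{2m}\int|f|^2d\mu$. Multiplication by $z^m$ raises the codimension of a closed subspace by $m$. By min-max,
$$\lambda_{n+m}(T_\mu)\le r^{2m}\|z^m\|^{-2}\lambda_n(T_\mu).$$
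Since $\|z^m\|^2\asymp m^{-1-\alpha}$, any large $m$ will do. ∎

The second lemma says that a distant atom inserts one eigenvalue and changes all the others by a uniformly small relative amount.

**Lemma 2.** *Let $\mu$ be finite and compactly supported, and let $t,\eta>0$. If $w<1$ is close enough to $1$, then $T'=T_\mu+t[k_w]$ satisfies*
$$e^{-\eta}\lambda_n(T_\mu\oplus t)\le\lambda_n(T')\le e^{\eta}\lambda_n(T_\mu\oplus t)\quad\text{for all }n .$$

*Proof.* Put $Q(f)=\int|f|^2d\mu$ and $\sigma_w(z)=(w-z)/(1-\bar wz)$. Fix $\delta\in(0,1)$. For $w$ near $1$ we have $Q(k_w)\le\delta^2t/2$, and $|\sigma_w|^2\ge1-\delta$ on the support of $\mu$.

If $g=f+ck_w$ with $f\perp k_w$, then
$$\langle T'g,g\rangle\le(1+\delta)Q(f)+\big((1+\delta^{-1})Q(k_w)+t\big)|c|^2\le(1+\delta)\big(Q(f)+t|c|^2\big).$$
The map $g\mapsto(f,c)$ is an isometry into $A^2_\alpha\oplus\mathbb C$. Hence $\lambda_n(T')\le(1+\delta)\lambda_n(T_\mu\oplus t)$.

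Conversely, $(f,c)\mapsto g=\sigma_wf+ck_w$ is a contraction from $A^2_\alpha\oplus\mathbb C$ to $A^2_\alpha$, because $\sigma_wf\perp k_w$. For this $g$,
$$\langle T'g,g\rangle\ge(1-\delta)Q(\sigma_wf)+\big(t-\delta^{-1}Q(k_w)\big)|c|^2\ge(1-\delta)^2\big(Q(f)+t|c|^2\big).$$
Hence $\lambda_n(T')\ge(1-\delta)^2\lambda_n(T_\mu\oplus t)$. It remains to take $\delta$ small. ∎

The third lemma imitates an atom by a change of symbol. It is the only place where the restriction $0\le\alpha<1$ is used.

**Lemma 3.** *Let $0\le\alpha<1$ and $0\le a<w<1$. Let $\varphi$ be a polynomial with $\varphi(0)=0$ and $\varphi(1)=a$. Let $G$ be an open set containing $\varphi(\overline{\mathbb D})\cup[a,w]$, with $\overline G\subset\mathbb D$. For all $c,\delta>0$ there is a polynomial $\psi$ with $\psi(0)=0$, $\psi(1)=w$, $\psi(\overline{\mathbb D})\subset G$ and*
$$\|\psi-\varphi\|_\infty\le2(w-a),\qquad\|\psi-\varphi\|_{\mathcal D_\alpha}\le2\sqrt c,\qquad\|T_{\mu_\psi}-T_{\mu_\varphi}-cT_{\delta_w}\|<\delta .$$

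*Proof.* The set $\{|f|^2:\|f\|_{A^2_\alpha}\le1\}$ is relatively compact in $C(\overline G)$. So weak convergence of measures on $\overline G$ implies norm convergence of the corresponding operators. It is thus enough to approximate $\mu_\varphi+c\delta_w$ weakly, subject to the other constraints.

*Moving the boundary value to $w$.* Put
$$\ell_N=\sum_{k=1}^N\frac1k,\qquad p_N(z)=\frac1{\ell_N}\sum_{k=1}^N\frac{z^k}k .$$
Then $p_N(0)=0$, $p_N(1)=\|p_N\|_\infty=1$ and $\|p_N\|^2_{\mathcal D_\alpha}\le(1+\alpha)/\ell_N$. With $\rho=1-1/N$, we have on $\overline{\mathbb D}$
$$\Big|\ell_Np_N(z)-\log\frac1{1-\rho z}\Big|\le\sum_{k\le N}\frac{1-\rho^k}k+\sum_{k>N}\frac{\rho^k}k\le2 .$$
The logarithm has real part at least $-\log2$ and imaginary part bounded by $\pi/2$. Hence $\operatorname{dist}(p_N(z),[0,1])\to0$ uniformly. The same estimate shows that $p_N\to0$ uniformly outside each neighborhood of $1$.

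Put $\chi=\varphi+(w-a)p_N$. For large $N$, the values of $\chi$ near $1$ are close to $[a,w]$, and its other values are close to those of $\varphi$. So $\chi(\overline{\mathbb D})\subset G$. Also $\chi\to\varphi$ in $\mathcal D_\alpha$ and pointwise in $\mathbb D$, so $\mu_\chi\to\mu_\varphi$ weakly. Fix a large $N$, and note that $\chi(1)=w$.

*Adding the mass.* Let $h$ be the positive multiple of $(1-z)(1+z)^k$ with $\|h\|^2_{H^2}=c$. As $k\to\infty$, the measures $|h|^2d\theta/2\pi$ on the circle converge weakly to $c\delta_1$. Their images $\nu$ under $\chi$ therefore converge to $c\delta_w$. Fix a large $k$, and put
$$q_M=z^Mh/\|z^M\|_{\mathcal D_\alpha}.$$
Then $q_M(0)=q_M(1)=0$. Since $\|z^M\|^2_{\mathcal D_\alpha}\asymp M^{1-\alpha}\to\infty$, we have $\|q_M\|_\infty\to0$. Moreover,
$$|q_M'|^2dA_\alpha=\Big|h+\frac{zh'}M\Big|^2\,\frac{|Mz^{M-1}|^2dA_\alpha}{\|z^M\|^2_{\mathcal D_\alpha}}\longrightarrow|h|^2\frac{d\theta}{2\pi}$$
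weakly on $\overline{\mathbb D}$. This holds because the last factor is a rotation-invariant probability measure that concentrates at the circle. In particular, $\|q_M\|^2_{\mathcal D_\alpha}\to c$.

The functions $q_M'$ are bounded in $A^2_\alpha$ and tend to $0$ locally uniformly, so $\int|\chi'q_M'|\,dA_\alpha\to0$. It follows that $\mu_{\chi+q_M}\to\mu_\chi+\nu$ weakly. Take $\psi=\chi+q_M$ with $M$ large. ∎

## 4. Proof of Theorem A

Put $\tau_n=s_{n+1}^2$ and assume $\varepsilon<1$. We shall construct $\varphi$ such that
$$\lambda_n(T_{\mu_\varphi})\sim\tau_n,\qquad e^{-\varepsilon}\tau_n\le\lambda_n(T_{\mu_\varphi})\le e^{\varepsilon}\tau_n\quad\text{for all }n.\tag{6}$$
By (5), the sequence $a_n(C_\varphi)^2$ is the decreasing rearrangement of $1,\lambda_1(T_{\mu_\varphi}),\lambda_2(T_{\mu_\varphi}),\dots$. So (6) gives both assertions about $a_n(C_\varphi)$.

We insert the missing eigenvalues one at a time. Each insertion creates an uncontrolled tail of very small eigenvalues. This tail is sparse by Lemma 1, so it can be matched with a subsequence of $(\tau_n)$.

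### The induction

We construct numbers $0=w_0<w_1<\dots<1$ and polynomials $\varphi_j$ with $\varphi_j(0)=0$, $\varphi_j(1)=w_j$ and $\varphi_j(\overline{\mathbb D})\subset U$.

The positive eigenvalues of $T_j=T_{\mu_{\varphi_j}}$, counted with multiplicity, will carry distinct *labels*. The labels form a set of positive integers $I_j\supset\{1,\dots,j\}$. We write the eigenvalue with label $n$ as $\tau_n\exp(\xi^j_n)$, and we put $\xi^j_n=0$ for $n\notin I_j$. The errors $\xi^j_n$ will satisfy
$$\lim_{n\to\infty}\xi^j_n=0,\qquad|\xi^j_n|\le|\xi^{j-1}_n|+\varepsilon2^{-j}\quad\text{for all }n.\tag{7}$$
We start with $\varphi_0=0$ and $I_0=\emptyset$, so (7) implies $|\xi_n^j|\le\varepsilon$. Suppose stage $j-1$ is complete, and put $\eta=\varepsilon2^{-j}$.

**(a) Insert an atom.** Let $l\ge j$ be the least positive integer not in $I_{j-1}$, and put $t_j=\tau_l$. Choose $w_j>\max(w_{j-1},1-2^{-j})$ so close to $1$ that Lemma 2 applies to $T'=T_{j-1}+t_j[k_{w_j}]$ with error $\eta/2$, and such that
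$$c_j:=t_j(1-w_j^2)^{2+\alpha}\le4^{-j},\qquad|\langle k_{w_i},k_{w_j}\rangle|\le2^{-i-j}\quad(1\le i<j).\tag{8}$$
The positive eigenvalues of $T_{j-1}\oplus t_j$ are labelled by $I_{j-1}\cup\{l\}$, where $t_j$ has label $l$. Transfer these labels to $T'$, in decreasing order of the eigenvalues. The error of label $n$ is now at most $|\xi^{j-1}_n|+\eta/2$ in modulus.

**(b) Fix a threshold.** Choose an open set $G\Subset U$ containing $\varphi_{j-1}(\overline{\mathbb D})\cup[0,w_j]$. Let $m$ be given by Lemma 1 for measures supported in $\overline G$.

For $0<x<\tau_1$, let $J(x)$ consist of the first $m$ indices $n$ with $\tau_n<x$. Since $\tau_{n+m}/\tau_n\to1$,
$$\gamma(x):=\max_{n\in J(x)}\log(x/\tau_n)\to0\quad\text{as }x\to0 .$$
Choose $\theta\in(0,\tau_1)$ such that $\gamma(x)\le\eta$ for $x<\theta$.

Then choose $N$ such that $\lambda_N(T')>0$, $\lambda_{N+1}(T')<\theta$, and the labels $1,\dots,j$ all occur among those of the first $N$ eigenvalues of $T'$. For $j=1$, the operator $T'$ has rank one and we take $N=1$. For $j>1$, it is injective and any large $N$ works.

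**(c) Return to a symbol.** Apply Lemma 3 to $\varphi_{j-1}$, $w_j$, $G$ and $c_j$, and call the result $\varphi_j$. Make the approximation so close that
$$\|T_j-T'\|\le2^{-j},\qquad\lambda_{N+1}(T_j)<\theta,\qquad\Big|\log\frac{\lambda_k(T_j)}{\lambda_k(T')}\Big|\le\frac\eta2\quad(k\le N).$$
The measure $\mu_{\varphi_j}$ is supported in $\overline G$. So Lemma 1 applies to $T_j$ with the integer $m$ already fixed.

**(d) Relabel the tail.** For $k\le N$, give $\lambda_k(T_j)$ the label of $\lambda_k(T')$. For $k=N+1,N+2,\dots$ in turn, give $\lambda_k(T_j)$ a label in $J(\lambda_k(T_j))$ that has not yet been used for $T_j$.

Such a label exists. Suppose that $i<k$ and that $\lambda_i(T_j)$ carries a label $n\in J(\lambda_k(T_j))$. All errors assigned so far are at most $\varepsilon$ in modulus, so
$$\lambda_i(T_j)\le e^\varepsilon\tau_n<e\,\lambda_k(T_j).$$
Lemma 1 forces $k-i<m$. Hence at most $m-1$ of the $m$ candidate labels are taken.

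For $k>N$, the error of $\lambda_k(T_j)$ lies between $0$ and $\gamma(\lambda_k(T_j))$. This bound is at most $\eta$ and tends to $0$ as $k\to\infty$. Thus (7) holds and $I_j\supset\{1,\dots,j\}$, which completes the induction.

### Passing to the limit

Lemma 3 and (8) give
$$\sum_j\|\varphi_j-\varphi_{j-1}\|_\infty\le2,\qquad\sum_j\|\varphi_j-\varphi_{j-1}\|_{\mathcal D_\alpha}\le2 .$$
So $\varphi_j$ converges to some $\varphi$, both uniformly on $\overline{\mathbb D}$ and in $\mathcal D_\alpha$. We have $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi(\overline{\mathbb D})\subset\overline U$. The maximum principle gives $\varphi(\mathbb D)\subset\mathbb D$.

By (8) and Schur's test, the Gram matrix of $(k_{w_j})_{j\ge1}$ has norm at most $2$. Since $t_j\le\tau_j\to0$, the series $\sum t_j[k_{w_j}]$ converges in norm. Also $\|T_j-T_{j-1}-t_j[k_{w_j}]\|\le2^{-j}$. Hence $T_j$ converges in norm to a compact operator $T$. For every polynomial $f$,
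$$\langle Tf,f\rangle=\lim_j\int|f\circ\varphi_j|^2|\varphi_j'|^2dA_\alpha=\int|f|^2d\mu_\varphi .$$
By density of the polynomials and Fatou's lemma, $T_{\mu_\varphi}$ is bounded, and so it equals $T$. Thus $C_\varphi$ is compact.

It remains to prove (6). For $i\ge n$, the $n$ eigenvalues of $T_i$ with labels $1,\dots,n$ are at least $e^{-\varepsilon}\tau_n$. Those with labels $\ge n$ are at most $e^\varepsilon\tau_n$. Hence $e^{-\varepsilon}\tau_n\le\lambda_n(T_i)\le e^\varepsilon\tau_n$. Letting $i\to\infty$ gives the second part of (6).

Now fix $j$ and put $\kappa=\varepsilon2^{1-j}$. By (7) there is $n_0$ such that $|\xi^i_n|\le\kappa$ for all $i\ge j$ and $n\ge n_0$. Let $n$ be so large that $\tau_n\le e^{-\varepsilon}\tau_{n_0}$, and let $i\ge\max(j,n)$. The eigenvalues of $T_i$ with labels $1,\dots,n$ are then at least $e^{-\kappa}\tau_n$, and those with labels $\ge n$ are at most $e^\kappa\tau_n$. Letting $i\to\infty$, we get $|\log(\lambda_n(T)/\tau_n)|\le\kappa$ for all large $n$. Since $j$ is arbitrary, $\lambda_n(T)\sim\tau_n$. ∎

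## 5. Proof of Theorem C

Here $\alpha=0$, and $T_E$ denotes the operator of the measure $\mathbf 1_E\,dA$. Put $\tau_n=s_n^2$. After changing finitely many terms, we may assume $\tau_1\le1/4$.

By hypothesis there is $\delta>0$ such that $\tau_m\ge\tau_n/2$ whenever $n$ is large and $n\le m\le(1+\delta)n$. Iterating, we find $C,p>0$ with
$$\tau_j\le C(n/j)^p\,\tau_n\qquad(j\le n).\tag{9}$$

**The domain.** For $0\le w<1$, the functions $e_{w,k}=\sqrt k\,\sigma_w^{k-1}\sigma_w'$, $k\ge1$, form an orthonormal basis of $A^2_0$. A change of variables gives
$$T_{\sigma_w(s\mathbb D)}=\sum_{k\ge1}s^{2k}[e_{w,k}]\qquad(0<s<1).$$
For fixed $k$, $e_{w,k}\to0$ weakly as $w\to1$. We can therefore choose inductively $0=w_1<w_2<\cdots$ with two properties. First, the disks $\Delta_j=\sigma_{w_j}(s_j\mathbb D)$ are disjoint. Second, the Gram matrix $\Gamma$ of $\{e_{w_j,k}:1\le k\le j\}$ differs from the identity by a Hilbert–Schmidt matrix. Put
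$$Y=\{x+iy:0<x<1,\ |y|<e^{-2/(1-x)}\},\qquad\Omega=Y\cup\bigcup_j\Delta_j .$$
The open set $\Omega\subset\mathbb D$ meets $\mathbb R$ in an interval, and its vertical sections are intervals symmetric about $\mathbb R$. So it is simply connected. Let $\varphi$ be a Riemann map onto $\Omega$ with $\varphi(0)=0$. By (5), it suffices to prove $\lambda_n(T_\Omega)\sim\tau_n$.

Write $T_\Omega=S+R_1+R_2$, where
$$S=\sum_{k\le j}\tau_j^k[e_{w_j,k}],\qquad R_1=\sum_{k>j}\tau_j^k[e_{w_j,k}],\qquad0\le R_2\le T_Y .$$

**The remainders.** Removing from $R_1$ the terms with $k\le M$ gives $\lambda_{M^2}(R_1)\le\sum_{k>M}k4^{-k}$. On $Y$ we have $|z|\le(1+x)/2$, so
$$\int_Y|z|^{2k}dA\le\int_0^1e^{-kt-2/t}dt\le e^{-\sqrt k}.$$
Taking the trace on $z^nA^2_0$ gives $\lambda_{n+1}(T_Y)\le\sum_{k\ge n}(k+1)e^{-\sqrt k}$. Hence $\lambda_n(R_1+R_2)$ decays faster than every power of $n$.

**The main term.** Let $D$ be the diagonal matrix with entries $\tau_j^k$, $k\le j$. Suppose $k\ge2$ and $\tau_j^k>\tau_n$. Then $k\le\log(1/\tau_n)$ and $\tau_j>\tau_n^{1/2}$. By (9), the latter implies $j\le C'n\tau_n^{1/(2p)}$. So there are only $o(n)$ such entries. For each $\kappa\in(0,1)$ and all large $n$, it follows that
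$$\tau_n\le\lambda_n(D)\le\tau_{\lfloor(1-\kappa)n\rfloor}.$$
The hypothesis on $(s_n)$ now gives $\lambda_n(D)\sim\tau_n$.

The operator $S$ has the same positive eigenvalues as $D^{1/2}\Gamma D^{1/2}$. For each $\kappa\in(0,1)$, the matrix $\Gamma-I$ is within $\kappa$ of a self-adjoint matrix of some finite rank $l$. Hence, for $n>l$,
$$(1-\kappa)\lambda_{n+l}(D)\le\lambda_n(S)\le(1+\kappa)\lambda_{n-l}(D).$$
So $\lambda_n(S)\sim\tau_n$. Finally,
$$\lambda_n(S)\le\lambda_n(T_\Omega)\le\lambda_{n-\lfloor\sqrt n\rfloor}(S)+\lambda_{\lfloor\sqrt n\rfloor}(R_1+R_2),$$
and the last term is $o(\tau_n)$ by (9) with $j=1$. ∎

## 6. Proof of Theorem D

The obstruction is that the eigenvalues of a measure with bounded density cannot drop arbitrarily far between the indices $n$ and $3n$.

**Lemma 4.** *For each $t\in(0,1]$ there is $c(t)>0$, depending only on $t$ and $\alpha$, with the following property. If $0\le g\le1$, the operator $T=T_{g\,dA_\alpha}$ is compact, and $\lambda_n(T)\ge t$, then $\lambda_{3n}(T)\ge c(t)$.*

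*Proof.* Let $d\Lambda=(1+\alpha)(1-|z|^2)^{-2}dA$, a multiple of hyperbolic area. Then $\int|\langle f,k_z\rangle|^2d\Lambda(z)=\|f\|^2$. Put $\tilde g(z)=\langle Tk_z,k_z\rangle\le1$. There is a constant $C=C(\alpha)\ge1$ such that
$$\langle Tf,f\rangle\le C\int\tilde g(z)\,|\langle f,k_z\rangle|^2d\Lambda(z).\tag{10}$$
Indeed, by Fubini's theorem this standard inequality reduces to $|f(\zeta)|^2\le C\int|k_z(\zeta)|^2|f(z)|^2dA_\alpha(z)$. That follows from subharmonicity on the disk $|z-\zeta|<(1-|\zeta|)/2$.

Let $\beta=t/(2C)$ and $X=\{\tilde g\ge\beta\}$. Sum (10) over the first $n$ eigenvectors, using Bessel's inequality on $X$. This gives $nt\le C\beta n+C\Lambda(X)$, so $\Lambda(X)\ge\beta n$.

Define $R$ by $e^R=7/\beta$. In the half-plane model, the map $x+iy\mapsto x+ie^{-R}y$ moves every point a hyperbolic distance $R$ and multiplies hyperbolic area by $e^R$. The image $X'$ of $X$ under this map therefore has $\Lambda(X')\ge7n$.

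We claim that there is $c=c(t)>0$ such that
$$w\in X',\quad\|f\|\le1,\quad|\langle f,k_w\rangle|\ge\tfrac12\quad\Longrightarrow\quad\int|f|^2g\,dA_\alpha\ge c .\tag{11}$$
Choose $z\in X$ at distance $R$ from $w$. Applying the unitary map $f\mapsto(f\circ\sigma_z)k_z$ and replacing $g$ by $g\circ\sigma_z$, we may assume $z=0$. Then $\int g\,dA_\alpha\ge\beta$, and $w$ lies in a fixed compact set.

If no such $c$ existed, we could take a sequence of counterexamples and pass to limits, locally uniformly for $f$ and weak-* for $g$. The limits would satisfy $f\not\equiv0$, $g\ge0$, $\int g\,dA_\alpha\ge\beta$ and $|f|^2g=0$ almost everywhere. This is impossible, so (11) holds.

Suppose $\lambda_{3n}(T)<c$, and let $P$ be the projection onto the first $3n$ eigenvectors. For $w\in X'$, the function $f=k_w-Pk_w$ has $\|f\|\le1$ and $\langle Tf,f\rangle<c$. By (11), $1-\|Pk_w\|^2=\langle f,k_w\rangle<1/2$. Therefore
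$$3n=\int\|Pk_w\|^2d\Lambda(w)\ge\tfrac12\Lambda(X')\ge\tfrac72n,$$
a contradiction. ∎

**The rate.** Put $t_1=1$ and $t_{j+1}=\min\big(t_j/2,\ c(t_j/j)/j\big)$. Put $n_0=0$, and choose integers $n_j>3n_{j-1}$ with $n_j\ge j\log(1/t_{j+1})$.

Let $s_n^2=t_j$ for $3n_{j-1}\le n\le2n_j$. On $[2n_j,3n_j]$, let $s_n^2$ decrease geometrically from $t_j$ to $t_{j+1}$. On this interval $\log(s_n^2/s_{n+1}^2)\le1/j$, so $s_{n+1}/s_n\to1$.

**It is not attained.** Suppose that $a_n(C_\varphi)\asymp s_n$, and that $\varphi$ has bounded valence or $\alpha\ge1$. Automorphisms of $\mathbb D$ induce invertible operators on $\mathcal D_\alpha$, so we may assume $\varphi(0)=0$. Then $\lambda_n(T_{\mu_\varphi})\asymp s_n^2$ by (5).

The density of $\mu_\varphi$ with respect to $dA_\alpha$ is
$$\sum_{\varphi(z)=w}\Big(\frac{1-|z|^2}{1-|w|^2}\Big)^\alpha .$$
By the Schwarz lemma, each quotient is at most $1$. So the density is bounded if $\varphi$ has bounded valence. If $\alpha\ge1$, we use Littlewood's inequality $\sum_{\varphi(z)=w}\log(1/|z|)\le\log(1/|w|)$, which bounds the density by $2\log(1/|w|)/(1-|w|^2)$. In both cases
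$$\mu_\varphi=Mg\,dA_\alpha+\nu,$$
where $M\ge1$, $0\le g\le1$, and $\nu$ is a finite positive measure supported in $\frac12\overline{\mathbb D}$.

Put $T=T_{g\,dA_\alpha}$. It is compact, since $T\le T_{\mu_\varphi}$. Lemma 1 and the choice of $n_j$ give $\lambda_{n_j}(T_\nu)=o(t_j)$. Since
$$M\lambda_{n_j}(T)\ge\lambda_{2n_j}(T_{\mu_\varphi})-\lambda_{n_j}(T_\nu)$$
and $\lambda_{2n_j}(T_{\mu_\varphi})\asymp t_j$, we have $\lambda_{n_j}(T)\ge t_j/j$ for large $j$. Lemma 4 now gives
$$\lambda_{3n_j}(T_{\mu_\varphi})\ge\lambda_{3n_j}(T)\ge c(t_j/j)\ge j\,t_{j+1}=j\,s_{3n_j}^2 .$$
This contradicts $\lambda_n(T_{\mu_\varphi})\asymp s_n^2$. ∎
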